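\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mc{O}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Undecidability of lifting]{Polarizations, lifting and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
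No algorithm decides whether a projective variety over
$\overline{\FF}_p$ lifts to a scheme in characteristic zero.  This is
true already for normal rational varieties of one fixed dimension
which have a single singular point and are known in advance to lift
as algebraic spaces.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

A variety in characteristic $p$ lifts to characteristic zero when its
moduli point is a specialization of a point of characteristic zero.
The answer depends on the moduli stack being used.  Starr showed that
the stack of all proper, flat algebraic spaces fails Artin's
effectivity axiom, while the stack of polarized schemes lying over it
is algebraic, \cite[Claim 3.5, Proposition 4.2]{Starr}.

On the polarized side, lifting is a finite problem: whether a given
subscheme of projective space lifts can be read off from the equations
of a Hilbert scheme.  But Grothendieck's lifting problem does not
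specify a polarization.  A variety usually has infinitely many, and
the one that lifts need not be the one at hand.  This paper proves that
the resulting search cannot be replaced by any finite procedure.

Fix a prime $p$.  Let $k$ be $\overline{\FF}_p$ and let $W$ be its
ring of Witt vectors.  A projective $k$-variety $X$ \emph{lifts as a
scheme} if there is a Noetherian local domain $R$ of characteristic
zero, with residue field $\kappa\supset k$, and a proper, flat
$R$-scheme with closed fiber $X_\kappa$.  It \emph{lifts projectively}
if this $R$-scheme can be taken projective.  For the purpose of
algorithms, a projective $k$-variety is a finite list of homogeneous
polynomials.

\begin{thm} \label{thm-main}
Let $\Sigma\subset\NN$ be a recursively enumerable set.  There is a
computable sequence $(X_n)_{n\in\NN}$ of normal, rational, projective
$k$-varieties, all of the same dimension and each with exactly one
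singular point, having the following properties.
\begin{enumerate}
\item[(1)]
Every $X_n$ is the closed fiber of a proper, flat algebraic space over
$W$.
\item[(2)]
If $n\in\Sigma$, then $X_n$ is the closed fiber of a projective, flat
scheme over $W$.
\item[(3)]
If $n\notin\Sigma$, then $X_n$ does not lift as a scheme.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor-main}
There is no algorithm deciding whether a normal projective $k$-variety
lifts as a scheme, and none deciding whether it lifts projectively.
The set of projective $k$-varieties that lift projectively is a
complete recursively enumerable set, i.e., it is equivalent to the
halting problem.
\end{cor}

Serre gave the first smooth projective varieties that do not lift,
\cite{Serre}.  Vakil proved that every singularity of finite type over
$\ZZ$ occurs on a deformation space, \cite{Vakil}, using the
universality theorem of Mn\"ev, \cite{Mnev}, \cite{Laf}.
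Liedtke--Satriano, \cite{LS}, and Achinger--Zdanowicz, \cite{AZ},
obtained rational varieties that do not lift by blowing up suitable
subvarieties and configurations.  These techniques are used in
Section~\ref{sec-def}.  The obstructions in those papers are
obstructions to formal lifting, and by (1) there are none here.

The obstruction used here is also classical.  If a cubic curve on a
blown up plane is contracted, the result is a scheme only when the
blown up points satisfy a relation in the group of the cubic.  Over
$k$ such a relation always holds, cf.~\cite{Artin62}.  Koll\'ar uses
this mechanism to produce families in which the projective fibers form
a countable dense set, \cite[Example 5]{Kollar}.  The new step,
in Section~\ref{sec-dio}, is to contract a curve whose Jacobian is a
power of $\GG_m\times\GG_a$.  A relation between $(q,1)$ and $(u,x)$
in $\GG_m\times\GG_a$ says that $x$ is rational and that $u$ is a
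value of $q^x$.  If $q$ is prime and a second relation makes $u$
rational, then $x$ is an integer.  This brings in Hilbert's tenth
problem.  Section~\ref{sec-var} combines the two constructions.

The singular point is essential to this method.  Nothing is proved
here about decidability for smooth varieties, or about decidability of
lifting as an algebraic space or as a formal scheme.

\section{Deformations and configurations} \label{sec-def}

This section explains how blowing up a configuration imposes
polynomial equations on the deformations of a variety.  Throughout,
$V$ is a complete discrete valuation ring with residue field $\kappa$.
A \emph{formal deformation} $\wh{Y}$ of a $\kappa$-scheme $Y$ is a
compatible system of flat deformations $Y_A$ over the Artinian
quotients $A$ of $V$.

\subsection{Pushing forward deformations}
The first lemma is well known, cf.~\cite{Schl}, \cite{CvS},
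\cite{LS}.

\begin{lem} \label{lem-push}
Let $f:Y\rightarrow Z$ be a morphism of $\kappa$-varieties with
$f_*\OO_Y=\OO_Z$ and $R^1f_*\OO_Y=0$.  Every formal deformation
$\wh{Y}$ determines a formal deformation $\wh{Z}$ and a morphism
$\wh{Y}\rightarrow\wh{Z}$ extending $f$.  A morphism
$\wh{Y}\rightarrow\wh{T}$ whose closed fiber is $g\circ f$ factors
through a morphism $\wh{Z}\rightarrow\wh{T}$ extending $g$.
\end{lem}

\begin{proof}
For a finite $A$-module $N$, the sheaf $\OO_{Y_A}\otimes_A N$ is a
successive extension of copies of $\OO_Y$, so its $R^1f_*$ vanishes.
Thus $N\mapsto f_*(\OO_{Y_A}\otimes_A N)$ is exact, and hence equals
$N\mapsto (f_*\OO_{Y_A})\otimes_A N$.  So $f_*\OO_{Y_A}$ is flat over
$A$ and compatible with quotients of $A$.  The ringed space
$Z_A=(|Z|,f_*\OO_{Y_A})$ is a nilpotent thickening of $Z$ with
coherent graded pieces, and therefore a scheme.  The last morphism is
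given by the continuous map $g$ and by $\OO_{T_A}\rightarrow
g_*f_*\OO_{Y_A}$.
\end{proof}

For $Z$ smooth, the lemma applies to projective bundles over $Z$, to
blowings up along smooth centers, and to the inclusion of an open set
whose complement has codimension at least $3$.

\begin{defn}
A \emph{configuration} in a smooth projective variety $Z$ consists of
finitely many distinct rational points $w_i$ and finitely many smooth
subvarieties $Y_j$, of dimension and codimension at least $2$, such
that for $j\neq j'$ the scheme $Y_j\cap Y_{j'}$ is contained in the
reduced scheme $\bigcup_i\{w_i\}$.  After blowing up the points, the
strict transforms of the $Y_j$ are smooth and disjoint.  Blowing these
up as well gives the \emph{blowing up of the configuration}.
\end{defn}

\begin{lem} \label{lem-config}
Let $B\rightarrow Z$ be the blowing up of a configuration.  Every
formal deformation $\wh{B}$ determines a formal deformation $\wh{Z}$,
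a morphism $\wh{B}\rightarrow\wh{Z}$, and formal deformations
$\wh{w}_i,\wh{Y}_j\subset\wh{Z}$, such that
$\wh{w}_i\subset\wh{Y}_j$ whenever $w_i\in Y_j$.
\end{lem}

\begin{proof}
First consider one blowing up $Z'\rightarrow Z$ with smooth center $Y$
of codimension at least $2$ and exceptional divisor $E$.  Let
$\wh{Z}'$ be a formal deformation.  Since $\OO_E(E)$ has no
cohomology, $E$ extends uniquely to a relative divisor
$\wh{E}\subset\wh{Z}'$.  Lemma~\ref{lem-push} gives
$\wh{Z}'\rightarrow\wh{Z}$, $\wh{E}\rightarrow\wh{Y}$, and a
compatible morphism $\wh{Y}\rightarrow\wh{Z}$.  The last is a closed
immersion because its closed fiber is one.

Now let $Z'$ be the blowing up of the points $w_i$, with exceptional
divisors $E_i$ and strict transforms $Y_j'$.  Applying the first
paragraph twice gives $\wh{Y}'_j,\wh{E}_i\subset\wh{Z}'$ and
$\wh{w}_i\subset\wh{Z}$.  Lemma~\ref{lem-push} for $Y'_j\rightarrow
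Y_j$ gives $\wh{Y}_j\subset\wh{Z}$.  If $w_i\in Y_j$, then
$\wh{Y}'_j\cap\wh{E}_i$ is a relative divisor in $\wh{Y}'_j$ whose
closed fiber is a projective space.  It is smooth over $V$, so it has
a section.  The image of this section equals $\wh{w}_i$ and lies in
$\wh{Y}_j$.
\end{proof}

\subsection{Incidence conditions}

\begin{lem} \label{lem-points}
Let $P\subset\PP^m_k$ be a smooth variety and $U\subset P$ a dense
open subset.  There are distinct points $z_1,\dots,z_\lambda\in U(k)$
with the following property.  For every $V$ with $\kappa\supset k$,
two formal deformations of $P_\kappa$ in $\PP^m_V$ are equal if they
contain a common lift of each $z_i$.
\end{lem}

\begin{proof}
Let $\mc{N}$ be the normal bundle.  Choose the points so that no
nonzero global section of $\mc{N}$ vanishes at all of them.  If the
deformations agree modulo $\mf{m}_V^a$, their difference modulo
$\mf{m}_V^{a+1}$ is a section of $\mc{N}_\kappa$.  It vanishes at
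$z_i$ because both deformations contain the same lift of $z_i$.  So it
is zero.
\end{proof}

The next lemma is von Staudt's encoding of arithmetic, which underlies
Mn\"ev's theorem.  It is simpler than that theorem, because the points
are allowed to coincide and to satisfy additional incidences.  Let
$T_0,\dots,T_m$ be coordinates on $\PP^m$, with $m\geq 3$, and let
$\AAA^m$ be the chart $T_0\neq 0$.

\begin{lem} \label{lem-staudt}
Let $S$ be an affine scheme of finite type over $\ZZ$, and let
$z_1,\dots,z_\lambda$ be elements of $\AAA^m(S)$.  One can compute
further points $z_{\lambda+1},\dots,z_\mu\in\PP^m(S)$, hyperplanes
$\Lambda_1,\dots,\Lambda_J\subset\PP^m_S$, and sets
$I_j\subset\{1,\dots,\mu\}$, with $z_i\in\Lambda_j$ for $i\in I_j$,
having the following property.

Let $s\in S(\kappa)$.  Let $z'_i$ and $\Lambda'_j$ be lifts to $V$ of
$z_i(s)$ and $\Lambda_j(s)$ such that $z'_i\in\Lambda'_j$ for $i\in
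I_j$.  Then, after an automorphism of $\PP^m_V$ reducing to the
identity, there is $\sigma\in S(V)$ lifting $s$ such that
$z'_i=z_i(\sigma)$ for all $i\leq\lambda$.
\end{lem}

\begin{proof}
Introducing variables for intermediate results, present $\OO(S)$ by a
finite set of generators, containing $0$, $1$ and the coordinates of
$z_1,\dots,z_\lambda$, so that all relations other than those defining
$0$ and $1$ have the form $a+b=c$ or $ab=c$.  Each point, hyperplane
and incidence mentioned below is to be put on the list.

Start with the coordinate points $e_0,\dots,e_m$ and $e=[1:\dots:1]$.
An automorphism reducing to the identity makes their lifts standard.
The hyperplanes $T_i=0$ and $T_i=T_j$ each contain $m$ linearly
independent points among these, so their lifts are standard too.  The
points $e_1+e_3$ and $e_2+e_3$ are transverse intersections of $m$ of
these hyperplanes, so their lifts are standard.  Together with the
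$e_l$ for $l\neq 1,2,3$, they determine the hyperplane $T_1+T_2=T_3$.

For a generator $a$ and $i\neq j$, let $\Lambda(a;i,j)$ be the
hyperplane $T_i=aT_j$.  It contains $e_l$ for $l\neq i,j$.  So its
lift is $T_i=a_{ij}T_j$ for a unique $a_{ij}\in V$ lifting $a(s)$.  The
point $[1:a:\dots:a]$ lies on every $\Lambda(a;i,0)$, and on $T_i=T_j$
for $i,j\geq 1$.  Thus $a_{i0}$ is independent of $i$; call it $a'$.
The incidences $e_0\in\Lambda(0;1,0)$ and $e\in\Lambda(1;1,0)$ give
$0'=0$ and $1'=1$.

Each remaining point, including $z_1,\dots,z_\lambda$, has the form
$[1:a_1:\dots:a_m]$ for generators $a_i$.  It lies on
$\Lambda(a_i;i,0)$ for every $i$, so its lift is
$[1:a'_1:\dots:a'_m]$.  The point $[1:0:1:a:0:\dots:0]$ lies on
$\Lambda(a;3,2)$, which gives $a_{32}=a'$.  For a relation $a+b=c$,
the point $[1:a:b:c:0:\dots:0]$ lies on $T_1+T_2=T_3$, which gives
$a'+b'=c'$.  For a relation $ab=c$, the point $[1:0:b:c:0:\dots:0]$
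lies on $\Lambda(a;3,2)$, which gives $a'b'=c'$.  So $a\mapsto a'$
defines $\sigma$.
\end{proof}

\section{Line bundles and Diophantine equations} \label{sec-dio}

By the theorem of Davis, Putnam, Robinson and Matiyasevich,
\cite{Mat}, there is a polynomial $f$ with integer coefficients such
that
$$
n\in\Sigma \iff f(n,y_1,\dots,y_\nu)=0 \text{ for some integers }
y_1,\dots,y_\nu\geq 0.
$$
Multiplying $f$ by $y_1+1$ does not affect this, so assume $y_1+1$
divides $f$.  Put $h=2\nu$, and fix a prime $q\equiv 1 \pmod p$.  This
section translates the condition $n\in\Sigma$ into the existence of a
line bundle trivial along a curve.

\subsection{A curve with nodes and cusps}
Let $\alpha_j,\beta_j,\gamma_j$, $1\leq j\leq h$, be $3h$ elements of
a ring whose pairwise differences are units.  For a polynomial
$\phi(t)$ taking unit values at all of them, define
$$
\cl_j(\phi)=\left(\frac{\phi(\alpha_j)}{\phi(\beta_j)},\,
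\frac{\phi'(\gamma_j)}{\phi(\gamma_j)}\right)\in\GG_m\times\GG_a.
$$
Writing this group additively,
$\cl_j(\phi\psi)=\cl_j(\phi)+\cl_j(\psi)$.  By the Chinese remainder
theorem, the $4h$ values $\phi(\alpha_j)$, $\phi(\beta_j)$,
$\phi(\gamma_j)$, $\phi'(\gamma_j)$ are linear coordinates on the
polynomials modulo
$$
\Delta=\prod_j(t-\alpha_j)(t-\beta_j)(t-\gamma_j)^2.
$$

Choose distinct $\alpha_j,\beta_j,\gamma_j$ in $k$.  Choose monic,
separable, pairwise coprime polynomials $\phi_1,\dots,\phi_{2h}\in
k[t]$ of degree $4h+1$, prime to $\Delta$, such that
$$
\cl_j(\phi_j)=(1,1),\quad \cl_j(\phi_{h+j})=(1,-1),\quad
\cl_j(\phi_i)=(1,0)\ \text{ for } i\neq j,h+j.
$$
These exist.  Indeed, let $\phi_*$ be a polynomial of degree less than
$4h$, prime to $\Delta$, with the required classes.  The rational
function $t+\phi_*/\Delta$ has a simple pole at $\infty$, so it is
separable.  Thus for all but finitely many $a\in k$, the polynomial
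$\phi_*+(t+a)\Delta$ has simple roots avoiding any given finite set.

The elements $\alpha_j,\beta_j,\gamma_j$ and the coefficients of the
$\phi_i$ define a $k$-point $s$ of an affine space over $\ZZ$.  Let
$S$ be an affine open neighborhood of $s$, small enough for the
constructions below.  Let $C\rightarrow S$ be obtained from $\PP^1_S$
by replacing $\OO_S[t]$ with the subring
$$
\{\phi \mid \phi(\alpha_j)=\phi(\beta_j) \text{ and }
\phi'(\gamma_j)=0 \text{ for all } j\}.
$$
This is a flat, projective family of integral curves of arithmetic
genus $2h$, with $h$ nodes and $h$ cusps.  The section $c=\infty$ and
the divisors $D_i=\{\phi_i=0\}$ are disjoint and lie in the smooth
locus.

\subsection{The ambient variety}
On an integral projective curve of arithmetic genus $g$, a line bundle
has no $H^1$ in degree at least $2g-1$, is globally generated in degree
at least $2g$, and is very ample in degree at least $2g+1$.  Put
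$\delta=12h+2$ and embed $C$ in $\PP^N_S$ by the complete linear system
$|\delta c|$.  By these facts, the linear spans $\Pi_i$ of the $D_i$
are pairwise disjoint of dimension $4h$, and $\Pi_i\cap C=D_i$ as
schemes.

Choose an integer $\epsilon$ so large that, with
$\tau=\epsilon\delta$, the sheaves
\begin{equation} \label{eq-gen}
\mc{I}_{C_s/\PP^N}(\epsilon-1)\quad\text{and}\quad
\mc{N}^\vee_{C_s/\PP^N}((\tau-4h)c)
\end{equation}
are globally generated.  Blow up every $\Pi_i$.  Also blow up the
section $c$, then the section above $c$ on the strict transform of
$C$, and so on, $\tau$ times in all.  Call the result $P$.  It is
smooth and projective over $S$, and $H^i(P_s,\OO)=0$ for $i>0$.  Each
center meets $C$ in a relative Cartier divisor, so $C$ embeds in $P$.

Let $L$ be the pullback of the hyperplane class, $E_i$ the exceptional
divisor over $\Pi_i$, and $G_1,\dots,G_\tau$ the total transforms of
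the other exceptional divisors.  They restrict on $C$ to $\delta c$,
$D_i$ and $c$, respectively.  For every discrete valuation ring $V$
and $\sigma\in S(V)$, they generate $\Pic P_\sigma$.  The
\emph{multiplicities} of the line bundle
$$
bL-\sum_i a_iE_i-\sum_l c_lG_l
$$
are the integers $a_i$.

\begin{lem} \label{lem-trivial}
A line bundle on $P_\sigma$ with multiplicities $a_i$ and degree $0$
on $C_\sigma$ is trivial on $C_\sigma$ if and only if
\begin{equation} \label{eq-rel}
\sum_i a_i\cl_j(\phi_i)=0 \ \text{ in } V^\times\times V
\ \text{ for } j=1,\dots,h.
\end{equation}
\end{lem}

\begin{proof}
Put $\Phi=\prod\phi_i^{a_i}$.  The restriction is the line bundle of
$-\operatorname{div}\Phi$, a divisor in the smooth locus.  It is
trivial if and only if this is the divisor of a rational function
which is regular and invertible along the singular sections of
$C_\sigma$.  On $\PP^1_V$, the functions with divisor
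$\operatorname{div}\Phi$ are the multiples of $\Phi$ by $V^\times$.
They descend near the singular sections exactly when
$\Phi(\alpha_j)=\Phi(\beta_j)$ and $\Phi'(\gamma_j)=0$ for all $j$.
\end{proof}

\begin{defn}
A line bundle on a smooth projective $k$-variety containing $C_s$ is
\emph{contracting} if it is semiample and $C_s$ is the only integral
curve on which it has degree $0$.
\end{defn}

We use Keel's theorem, \cite[Theorem 0.2]{Keel}: a nef line bundle on
a projective scheme in characteristic $p$ is semiample if its
restriction to its exceptional locus is semiample.  The exceptional
locus is the reduced closure of the union of the positive-dimensional
subvarieties on which the line bundle is not big.

\begin{lem} \label{lem-contracting}
For all positive integers $a_1,\dots,a_{2h}$, there is a contracting
line bundle on $P_s$ with multiplicities $\delta a_i$.
\end{lem}

\begin{proof}
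Choose integers $c_l$ so that $M''=-\sum a_iE_i-\sum c_lG_l$ is ample
relative to $P_s\rightarrow\PP^N$.  Then $M'=\delta M''-(M''\cdot
C_s)L$ is relatively ample and has degree $0$ on $C_s$.  Put $G=\sum
G_l$ and
$$
M=M'+\ell(\epsilon L-G), \qquad \ell\gg 0.
$$
This has degree $0$ on $C_s$ and multiplicities $\delta a_i$.

Let $\mf{a}=\mc{I}_{C_s/\PP^N}+\mf{m}_c^\tau$.  In local coordinates at
$c$ it is $(y_1,\dots,y_{N-1},z^\tau)$.  Blowing up the origin turns
it into the product of the exceptional ideal and an ideal of the same
form with $\tau-1$ in place of $\tau$.  Hence
$\mf{a}\OO_{P_s}=\OO(-G)$.  In particular $-G$ is nef on the fiber
over $c$, so $M$ is ample on that fiber.  On $E_i$ the bundle $M$
equals $M'+\ell\epsilon L$, which is also ample.  So $M$ is ample on
the whole exceptional set $\mathrm{Ex}$ of $P_s\rightarrow\PP^N$.

Next write
$$
M=(M'+\ell L)+\ell((\epsilon-1)L-G).
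$$
The first summand is ample.  By \eqref{eq-gen} and the inclusion
$\mc{I}_{C_s/\PP^N}\subset\mf{a}$, the second has no base points
outside $C_s\cup\mathrm{Ex}$.  So $M$ is big on every subvariety not
contained in $C_s\cup\mathrm{Ex}$.  Altogether $M$ is nef with
exceptional locus $C_s$.  Over $\overline{\FF}_p$ a line bundle of
degree $0$ on $C_s$ is torsion, so Keel's theorem applies.
\end{proof}

\subsection{The equations}
Define functions $u_j,x_j$ on $S$ by
$\cl_j(\phi_{h+j})=(u_j^{-1},-x_j)$.  They all equal $1$ at $s$.  Let
$S_n\subset S$ be the closed subscheme defined by
\begin{gather*}
\cl_j(\phi_j)=(q,1),\qquad \cl_j(\phi_i)=(1,0)
\qquad (1\leq j\leq h,\ i\neq j,h+j),\\
x_{\nu+j}=u_j \qquad (1\leq j\leq\nu),\\
p^{1+\deg f}\,
f\left(n,\frac{x_1-1}{p},\dots,\frac{x_\nu-1}{p}\right)=0.
\end{gather*}
The last equation has integer coefficients, all divisible by $p$.  So
$s$ lies in $S_n(k)$ for every $n$.  Call $\sigma\in S_n(V)$
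\emph{balanced} if \eqref{eq-rel} holds for some \emph{positive}
integers $a_1,\dots,a_{2h}$.

\begin{prop} \label{prop-dio}
\begin{enumerate}
\item[(i)]
For every $n$, the point $s$ lifts to $S_n(W)$.
\item[(ii)]
If $n\in\Sigma$, then $s$ lifts to a balanced point of $S_n(W)$.
\item[(iii)]
Let $V$ be a discrete valuation ring of characteristic zero whose
residue field contains $k$.  If $s$ lifts to a balanced point of
$S_n(V)$, then $n\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
On $S_n$ the relation \eqref{eq-rel} reads
\begin{equation} \label{eq-exp}
q^{a_j}=u_j^{a_{h+j}},\qquad a_j=a_{h+j}x_j \qquad (1\leq j\leq h).
\end{equation}

Suppose $u_j,x_j\in 1+pW$ satisfy the last two lines of equations for
$S_n$.  They come from a lift of $s$ to $S_n(W)$.  To see this, lift
$\alpha_j,\beta_j,\gamma_j$ and the values $\phi_i(\beta_j)$,
$\phi_i(\gamma_j)$ arbitrarily.  The required classes determine lifts
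of $\phi_i(\alpha_j)$ and $\phi_i'(\gamma_j)$.  Then adjust any lift of
$\phi_i$ by $p$ times a polynomial of degree less than $4h$ to attain
these values.

For (i), take $x_1=1-p$, and take all other $x_j$ and all $u_j$ to be
$1$.  This works because $y_1+1$ divides $f$.  For (ii), let $(y_j)$
be a nonnegative integer solution.  Put $x_j=1+py_j$ and
$x_{\nu+j}=q^{x_j}$ for $j\leq\nu$, and put $u_j=q^{x_j}$ for $j\leq
h$.  Then \eqref{eq-exp} holds with $a_j=x_j$ and $a_{h+j}=1$.

For (iii), the second equation in \eqref{eq-exp} shows that every
$x_j$ is a positive rational number.  So for $j\leq\nu$, also
$u_j=x_{\nu+j}$ is rational.  Taking $q$-adic valuations in the first
equation gives
$$
x_j=a_j/a_{h+j}=\operatorname{ord}_q(u_j)\in\ZZ \qquad (j\leq\nu).
$$
Since $x_j$ is positive and reduces to $1$, the number $y_j=(x_j-1)/p$
is a nonnegative integer.  The last equation of $S_n$ gives
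$f(n,y_1,\dots,y_\nu)=0$.
\end{proof}

\section{The varieties and their lifts} \label{sec-var}

The variety $X_n$ is obtained by contracting $C_s$ in a smooth variety
$B$ containing $P_s$.  The variety $B$ is designed so that each of its
deformations contains a deformation of $P_s$ coming from $S_n$.

\subsection{Construction}
Fix a relatively very ample line bundle $H$ on $P$, giving an
embedding $P\subset\PP^m_S$, such that
$$
H^1(P_s,H^{-1})=0 \quad\text{and}\quad H\cdot C_s\geq 8h.
$$
We may assume that $P_s$ meets $\AAA^m$.  Choose
$z_1,\dots,z_\lambda\in P_s\cap\AAA^m$ as in Lemma~\ref{lem-points}.
None of this depends on $n$.

Let $S'_n$ be the affine scheme parametrizing a point $\sigma$ of
$S_n$ together with $\lambda$ points of $P_\sigma\cap\AAA^m$.  It is
smooth over $S_n$, and it has the $k$-point
$s'=(s,z_1,\dots,z_\lambda)$.  Apply Lemma~\ref{lem-staudt} to $S'_n$
and its $\lambda$ universal points.  Write $z_i$ and $\Lambda_j$ also
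for the values at $s'$ of the resulting points and hyperplanes.

In $P_s\times\PP^m$, let $Y_0$ be the graph of the embedding, and let
$Y_j=P_s\times\Lambda_j$ for $j\geq 1$.  Put
$I_0=\{1,\dots,\lambda\}$.  Choose distinct points
$o_1,\dots,o_\mu\in P_s(k)$ with $o_i=z_i$ for $i\leq\lambda$, and put
$v_i=(o_i,z_i)$.  Then $v_i\in Y_j$ for $i\in I_j$.  There may be
unwanted incidences and intersections.  One more factor removes them.
Put $d_0=\dim P_s+m$ and $r=2d_0+1$.

\begin{lem} \label{lem-separate}
There are points $b_i\in\PP^r(k)$ and morphisms
$g_j:Y_j\rightarrow\PP^r$ with the following properties.
\begin{enumerate}
\item[(i)]
The points $w_i=(v_i,b_i)$ and the graphs of the $g_j$ form a
configuration in $P_s\times\PP^m\times\PP^r$, and $w_i$ lies on the
graph of $g_j$ exactly when $i\in I_j$.
\item[(ii)]
For every $\sigma\in S_n(W)$ lifting $s$, the points and the graphs
lift to smooth $W$-subschemes of $P_\sigma\times\PP^m\times\PP^r$ with
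the same incidences.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mc{I}_j\subset\OO_{Y_j}$ be the ideal of $\{v_i\mid i\in I_j\}$.
Let $\mc{A}$ be a power of $H\boxtimes\OO(1)$ such that every
$\mc{I}_j\otimes\mc{A}$ is globally generated with vanishing $H^1$.
Choose a basis $\mc{B}_j$ of $H^0(\mc{I}_j\otimes\mc{A})$.  Complete
it to a basis of $H^0(Y_j,\mc{A})$ by sections indexed by $I_j$, where
the $i$th section vanishes at $v_{i'}$ for $i'\in I_j-\{i\}$ but not at
$v_i$.

Consider the projective space with coordinates indexed by
$\{1,\dots,\mu\}\sqcup\bigsqcup_j\mc{B}_j$.  Embed $Y_j$ using its
basis, and setting the other coordinates equal to zero.  Let $b_i$ be
the $i$th coordinate point.  On $Y_j$ the coordinates in $\mc{B}_j$
cut out the reduced set $\{b_i\mid i\in I_j\}$.  They vanish
identically on every other $Y_{j'}$ and at every $b_i$.  So $b_i\in
Y_j$ exactly when $i\in I_j$, and the pairwise intersections lie in
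the reduced set of the $b_i$.

Each union $Y_j\cup Y_{j'}\cup\{b_1,\dots,b_\mu\}$ has dimension at
most $d_0$.  It is smooth outside finitely many points, where its
embedding dimension is at most $2d_0$.  So a general linear projection
to $\PP^r$ is a closed immersion on each of these unions.  Composing
with it proves (i).

For (ii), lift $\sigma$ to a $W$-point of $S'_n$ through $s'$.  This
lifts the $z_i$, the $\Lambda_j$, and hence the $Y_j$.  Lift $o_i$ by
the lift of $z_i$ for $i\leq\lambda$, and arbitrarily otherwise.  The
incidences indexed by the $I_j$ persist.  By the vanishing of $H^1$,
the chosen bases lift to bases with the same vanishing along the
lifted points.  Finally, lift the linear projection arbitrarily.
\end{proof}

From now on $Y_j$ denotes the graph of $g_j$.  Define
$$
Q=\Proj\Sym(\OO\oplus H^{\oplus(m+1)})\times_{P_s}
\Proj\Sym(\OO\oplus H^{\oplus(r+1)}),
$$
and let $\xi$ and $\xi'$ be the two tautological line bundles.  The
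summands $H$ give sections $T_0,\dots,T_m$ of $\xi-H$ and
$T'_0,\dots,T'_r$ of $\xi'-H$.  Together they cut out, transversely, a
section of $Q\rightarrow P_s$, called the \emph{zero section}.  Along
it $\xi$ and $\xi'$ are trivial, and its conormal bundle is
$H^{\oplus(m+r+2)}$.  The quotients $H^{\oplus(m+1)}$ and
$H^{\oplus(r+1)}$ give a copy of $P_s\times\PP^m\times\PP^r$ in $Q$.
It is disjoint from the zero section, and $T_0,\dots,T_m$ restrict on
it to the coordinates of $\PP^m$.

Let $B$ be the blowing up of $Q$ along the configuration $(w_i,Y_j)$
in this copy.  The zero section gives inclusions $C_s\subset P_s\subset
B$.  Fix a combination $F$ of the exceptional divisors of
$B\rightarrow Q$ which is relatively ample.

\begin{lem} \label{lem-B}
If $M$ is contracting on $P_s$, then $\ell(M+\xi+\xi')+F$ is
contracting on $B$ for $\ell\gg 0$.
\end{lem}

\begin{proof}
The three bundles $M$, $\xi$, $\xi'$ are semiample on $Q$.  Suppose
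they all have degree $0$ on an integral curve.  Since $\xi+\xi'$ is
ample on the fibers over $P_s$, the curve has positive degree on $H$.
So it has negative degree on $\xi-H$ and on $\xi'-H$, and lies in the
zero section.  Thus it is $C_s$.

So $M+\xi+\xi'$ defines a morphism $Q\rightarrow\overline{Q}$ to a
normal projective variety which contracts $C_s$ and is an isomorphism
elsewhere.  The configuration is disjoint from $C_s$, so it can also
be blown up in $\overline{Q}$.  The divisor $F$ descends to this
blowing up and is ample relative to $\overline{Q}$.  The claim follows.
\end{proof}

By Lemmas~\ref{lem-contracting} and~\ref{lem-B}, the variety $B$ has
contracting line bundles.  They all define the same morphism
$$
\pi:B\rightarrow X_n,\qquad \pi_*\OO_B=\OO_{X_n},
$$
which contracts $C_s$ to a point $x$ and is an isomorphism elsewhere.
The variety $X_n$ is normal, rational and projective.  Its dimension
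$\dim P_s+m+r+2$ does not depend on $n$.  It is singular at $x$,
because the exceptional set of $\pi$ has codimension greater than $1$,
and it is smooth elsewhere.

The sequence $(X_n)$ is computable.  The data $S$, $P$, $H$,
$z_1,\dots,z_\lambda$ are fixed, and Lemma~\ref{lem-staudt} is explicit.
Every other choice consists of finitely many integers and elements of
$k$, subject to conditions that can be tested with Gr\"obner bases.
So it can be found by exhaustive search.  Finally, $X_n$ is the
normalization of the image of $B$ under a base point free, birational
linear system contracting only $C_s$.

\begin{lem} \label{lem-vanish}
Let $\mc{I}$ be the ideal of $C_s$ in $B$.  Then $R^1\pi_*\mc{I}=0$.
Also $H^1(C_s,\mc{F}\otimes\mc{I}^j/\mc{I}^{j+1})=0$ for every
coherent sheaf $\mc{F}$ on $C_s$ and all $j\gg 0$.
\end{lem}

\begin{proof}
Put $\Theta=\OO_{C_s}(4hc)$, so $H^1(\Theta^j)=0$ for $j\geq 1$.
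Blowing up a smooth point of a curve twists its conormal bundle by
that point.  Blowing up $\Pi_i$ gives a map from the old conormal
bundle to the new one which is generically an isomorphism.  So there
is a generically surjective map
$\mc{N}^\vee_{C_s/\PP^N}(\tau c)\rightarrow\mc{N}^\vee_{C_s/P_s}$.
Moreover
$$
\mc{I}/\mc{I}^2=\mc{N}^\vee_{C_s/P_s}\oplus
H|_{C_s}^{\oplus(m+r+2)}.
$$
By \eqref{eq-gen} and the inequality $H\cdot C_s\geq 8h$, a sum of
copies of $\Theta$ maps to $\mc{I}/\mc{I}^2$ with finite cokernel.  So
a sum of copies of $\Theta^j$ maps to $\mc{I}^j/\mc{I}^{j+1}$ with
finite cokernel.  This proves the second claim.  It also gives
$H^1(\mc{I}^j/\mc{I}^{j+1})=0$ for all $j\geq 1$, and the first claim
follows from the theorem on formal functions.
\end{proof}

\subsection{Existence of lifts}

\begin{prop} \label{prop-exist}
Let $\sigma\in S_n(W)$ lift $s$.  Then $X_n$ is the closed fiber of a
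proper, flat algebraic space over $W$.  If $\sigma$ is balanced, then
$X_n$ is the closed fiber of a projective, flat $W$-scheme.
\end{prop}

\begin{proof}
Construct $Q$ over $P_\sigma$ and blow up the lifted configuration of
Lemma~\ref{lem-separate}(ii).  After blowing up the sections, the
strict transforms are smooth over $W$.  They are disjoint because
their closed fibers are.  This gives a smooth, projective lift
$B_\sigma$ of $B$ containing $C_\sigma\subset P_\sigma$.  The ideal
$\mc{I}_\sigma$ of $C_\sigma$ is flat over $W$ and restricts to
$\mc{I}$.  Also $H^0(C_\sigma,\OO)=W$.

\medskip\noindent
\textbf{Algebraic spaces.}  We use the following case of Artin's
contraction theorem, \cite[Theorems 3.1 and 6.2]{Artin70}.  Let $\mc{J}$ be the
ideal of a closed subscheme $Z$ of a proper $W$-scheme, with
$H^0(Z,\OO_Z)=W$.  Suppose $H^1(\mc{J}^j\mc{F}/\mc{J}^{j+1}\mc{F})=0$
for every coherent $\mc{F}$ and all $j\gg 0$.  Then there is a morphism
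to a proper algebraic space which contracts the fibers of $Z$ over $W$
to points and is an isomorphism outside $Z$.

On $C_\sigma$ the functor $H^1$ is right exact.  So the hypothesis
follows from Lemma~\ref{lem-vanish} and Nakayama's lemma.  Let
$\varpi:B_\sigma\rightarrow\mc{X}$ be the contraction.  After Stein
factorization, $\varpi_*\OO_{B_\sigma}=\OO_{\mc{X}}$, so $\mc{X}$ is
flat over $W$.  The closed fiber of $\varpi$ is $\pi$ followed by a
finite morphism.  Hence $R^1\varpi_*\mc{I}=0$, and then
$R^1\varpi_*\mc{I}_\sigma=0$ by Nakayama's lemma.  So
$\varpi_*\mc{I}_\sigma\rightarrow\varpi_*\mc{I}$ is surjective.  Since
the constants on $C_s$ also lift,
$\OO_{\mc{X}}/p=\varpi_*\OO_B$.  Thus the closed fiber of $\mc{X}$ is
$X_n$.

\medskip\noindent
\textbf{Projective schemes.}  Suppose $\sigma$ is balanced, with
integers $a_i$.  The line bundle $M$ of Lemma~\ref{lem-contracting} is
a combination of $L$, the $E_i$ and the $G_l$, so it is defined on
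$P_\sigma$.  It is trivial on $C_\sigma$ by Lemma~\ref{lem-trivial}.
Therefore $\mc{M}=\ell(M+\xi+\xi')+F$ is a line bundle on $B_\sigma$
which is trivial on $C_\sigma$ and contracting on $B$.  Replacing it
by a power, its restriction to $B$ is $\pi^*\OO(1)$ for an ample line
bundle $\OO(1)$ on $X_n$.

By Lemma~\ref{lem-vanish} and Serre vanishing, after passing to a
further power, $H^1(B,\mc{I}\otimes\mc{M}^j)=0$ for all $j\geq 1$.  By
cohomology and base change, sections of $\mc{I}\otimes\mc{M}^j$ lift
to $B_\sigma$, and
$H^1(B_\sigma,\mc{I}_\sigma\otimes\mc{M}^j)=0$.  The latter shows that
a trivializing section of $\mc{M}^j|_{C_\sigma}$ extends to
$B_\sigma$.  So every section of $\mc{M}^j$ on $B$ lifts.  Thus the
flat graded $W$-algebra $\bigoplus_jH^0(B_\sigma,\mc{M}^j)$ reduces to
$\bigoplus_jH^0(X_n,\OO(j))$ modulo $p$.  It is finitely generated by
Nakayama's lemma, and its $\Proj$ is the required lift.
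\end{proof}

\subsection{Lifts as schemes}

\begin{prop} \label{prop-nec}
If $X_n$ lifts as a scheme, then $s$ lifts to a balanced point of
$S_n(V)$ for some complete discrete valuation ring $V$ of
characteristic zero.
\end{prop}

\begin{proof}
A Noetherian local domain which is not a field is dominated by a
discrete valuation ring.  So there is a proper, flat scheme $\mc{X}$
over a complete discrete valuation ring $V$ of characteristic zero
whose closed fiber is $X_n\otimes_k\kappa$.  We omit the extension to
$\kappa$ from the notation.

\medskip\noindent
\textbf{Deforming the resolution.}  The formal completion
$\wh{\mc{X}}$ restricts to a formal deformation of $X_n-\{x\}=B-C_s$.
The curve $C_s$ has codimension at least $3$ in $B$.  So
Lemma~\ref{lem-push}, applied to $B-C_s\rightarrow B$, gives a formal
deformation $\wh{B}$ and a morphism $\wh{B}\rightarrow\wh{\mc{X}}$
extending $\pi$.  Lemma~\ref{lem-config} gives
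$\wh{B}\rightarrow\wh{Q}$ and $\wh{w}_i,\wh{Y}_j\subset\wh{Q}$, with
$\wh{w}_i\subset\wh{Y}_j$ for $i\in I_j$.  Lemma~\ref{lem-push} gives
a formal deformation $\wh{P}$ of $P_s$ and a morphism
$\wh{Q}\rightarrow\wh{P}$.

Since $H^2(Q,\OO)=0$, the bundles $\xi-H$ and $\xi'-H$ extend to
$\wh{Q}$.  We have
$$
H^1(Q,\xi-H)=H^1(P_s,H^{-1}\oplus\OO^{\oplus(m+1)})=0,
$$
and likewise for $\xi'-H$.  So the sections $T_i$ and $T'_i$ extend.
Their common zero locus is flat over $V$, because they form a regular
sequence on the closed fiber.  It deforms the zero section, so it maps
isomorphically to $\wh{P}$.  Near it, $\wh{B}\rightarrow\wh{Q}$ is an
isomorphism.  This gives a morphism
\begin{equation} \label{eq-map}
\wh{P}\rightarrow\wh{\mc{X}}
\end{equation}
extending $\pi|_{P_s}$.

\medskip\noindent
\textbf{Identifying $\wh{P}$.}  Away from their common zeros, the
extensions of $T_0,\dots,T_m$ define a morphism $\theta$ from $\wh{Q}$
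to the completion of $\PP^m_V$.  It is defined along the whole
configuration.  Put $z'_i=\theta(\wh{w}_i)$.

Let $j\geq 1$.  On $Y_j\cong P_s\times\Lambda_j$ the bundle
$\theta^*\OO(1)$ has $h^0=m$ and $h^1=0$.  So on $\wh{Y}_j$ its
sections form a free $V$-module of rank $m$, generated by
$T_0,\dots,T_m$.  The linear relation among these generators defines a
hyperplane $\Lambda'_j$ which lifts $\Lambda_j$ and contains
$\theta(\wh{Y}_j)$.  Hence $z'_i\in\Lambda'_j$ for $i\in I_j$.  By
Lemma~\ref{lem-staudt}, after a change of coordinates reducing to the
identity, there is $\sigma\in S_n(V)$ lifting $s$ such that
$z'_1,\dots,z'_\lambda$ lie on $P_\sigma\subset\PP^m_V$.

The restriction of $\theta$ to $\wh{Y}_0$ is a closed immersion.  Its
image is a deformation of $P_s$ which also contains
$z'_1,\dots,z'_\lambda$.  By Lemma~\ref{lem-points} it is the
completion of $P_\sigma$.  Finally $\wh{Y}_0\rightarrow\wh{P}$ is an
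isomorphism, since it is one on closed fibers.  So $\wh{P}$ is the
completion of $P_\sigma$.

\medskip\noindent
\textbf{The point $\sigma$ is balanced.}  By Grothendieck's existence
theorem, \cite[III, 5.4.1]{EGA}, the morphism \eqref{eq-map} comes from
a morphism of schemes $\rho:P_\sigma\rightarrow\mc{X}$.  Since $\mc{X}$
is a scheme, $x$ has an affine open neighborhood $U$.  Since $\mc{X}$
is separated, the inclusion $\rho^{-1}(U)\rightarrow P_\sigma$ is an
affine morphism.  So its reduced complement $Z$ has pure codimension
one, \cite[IV, 21.12.7]{EGA}.  As $P_\sigma$ is regular, $Z$ is a
Cartier divisor.  It misses $C_s$, so by properness it misses
$C_\sigma$.  By Lemma~\ref{lem-trivial}, the multiplicities $a_i$ of
$\OO(Z)$ satisfy \eqref{eq-rel}.

It remains to see that $a_i>0$.  In $P_s$, choose a line $\Gamma$ in a
fiber of $E_i\rightarrow\Pi_i$ passing through a point of $C_s\cap
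E_i$.  Then $Z\cdot\Gamma=a_i$.  The line is not contained in $Z$,
because it meets $C_s$.  It is not contracted by $\pi$, so its image
does not lie in the affine scheme $U$.  Thus $\Gamma$ meets $Z$, and
$a_i>0$.
\end{proof}

\subsection{Undecidability}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Parts (1) and (2) follow from Proposition~\ref{prop-dio}(i), (ii) and
Proposition~\ref{prop-exist}.  Part (3) follows from
Proposition~\ref{prop-nec} and Proposition~\ref{prop-dio}(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Take $\Sigma$ to be the halting set.  By Theorem~\ref{thm-main}, the
map $n\mapsto X_n$ reduces $\Sigma$ to both lifting problems.  It
remains to show that projective liftability is recursively enumerable.

Let $\mc{H}_a$ be the scheme-theoretic closure of the characteristic
zero fiber in the Hilbert scheme of $\PP^a_\ZZ$.  A variety $X$ lifts
projectively if and only if some closed immersion
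$X\rightarrow\PP^a_k$ has its Hilbert point in $\mc{H}_a$.  Indeed,
given such a point, the local ring of $\mc{H}_a\otimes W$ there,
modulo a minimal prime, carries a lift.  Conversely, a projective lift
gives such an immersion over some field $\kappa\supset k$.  Spread it
out over a finitely generated $k$-subalgebra of $\kappa$ and specialize
to a $k$-point.  The Hilbert point stays in the closed set $\mc{H}_a$.

The closed immersions of $X$ can be enumerated.  For each one,
equations for the relevant Hilbert scheme are given by \cite{Gotz},
and equations for its intersection with $\mc{H}_a$ are obtained by
saturation, using Gr\"obner bases over $\ZZ$.  So each immersion can be
tested in finite time.
\end{proof}

\begin{thebibliography}{CvS09}

\bibitem[AZ17]{AZ}
P.~Achinger and M.~Zdanowicz.
\newblock Some elementary examples of non-liftable varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 145:4717--4729, 2017.

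\bibitem[Art62]{Artin62}
M.~Artin.
\newblock Some numerical criteria for contractability of curves on
algebraic surfaces.
\newblock {\em Amer. J. Math.}, 84:485--496, 1962.

\bibitem[Art70]{Artin70}
M.~Artin.
\newblock Algebraization of formal moduli. {II}. {E}xistence of
modifications.
\newblock {\em Ann. of Math. (2)}, 91:88--135, 1970.

\bibitem[CvS09]{CvS}
S.~Cynk and D.~van Straten.
\newblock Small resolutions and non-liftable {C}alabi--{Y}au threefolds.
\newblock {\em Manuscripta Math.}, 130:233--249, 2009.

\bibitem[EGA]{EGA}
A.~Grothendieck.
\newblock \'El\'ements de g\'eom\'etrie alg\'ebrique. {III}, {IV}.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 11, 17, 20, 24,
28, 32, 1961--1967.

\bibitem[Got78]{Gotz}
G.~Gotzmann.
\newblock Eine {B}edingung f\"ur die {F}lachheit und das
{H}ilbertpolynom eines graduierten {R}inges.
\newblock {\em Math. Z.}, 158:61--70, 1978.

\bibitem[Kee99]{Keel}
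S.~Keel.
\newblock Basepoint freeness for nef and big line bundles in positive
characteristic.
\newblock {\em Ann. of Math. (2)}, 149:253--286, 1999.

\bibitem[Kol21]{Kollar}
J.~Koll\'ar.
\newblock Deformations of varieties of general type.
\newblock arXiv:2101.10986, 2021.

\bibitem[Laf03]{Laf}
L.~Lafforgue.
\newblock {\em Chirurgie des grassmanniennes}.
\newblock CRM Monograph Series 19. Amer. Math. Soc., 2003.

\bibitem[LS14]{LS}
C.~Liedtke and M.~Satriano.
\newblock On the birational nature of lifting.
\newblock {\em Adv. Math.}, 254:118--137, 2014.

\bibitem[Mat93]{Mat}
Yu.~Matiyasevich.
\newblock {\em Hilbert's tenth problem}.
\newblock MIT Press, 1993.

\bibitem[Mn\"e88]{Mnev}
N.~Mn\"ev.
\newblock The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties.
\newblock In {\em Topology and geometry---Rohlin Seminar}, Lecture
Notes in Math. 1346, pages 527--543. Springer, 1988.

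\bibitem[Sch71]{Schl}
M.~Schlessinger.
\newblock Rigidity of quotient singularities.
\newblock {\em Invent. Math.}, 14:17--26, 1971.

\bibitem[Ser61]{Serre}
J.-P. Serre.
\newblock Exemples de vari\'et\'es projectives en caract\'eristique $p$
non relevables en caract\'eristique z\'ero.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 47:108--109, 1961.

\bibitem[Sta06]{Starr}
J.~Starr.
\newblock Artin's axioms, composition and moduli spaces.
\newblock arXiv:math/0602646, 2006.

\bibitem[Vak06]{Vakil}
R.~Vakil.
\newblock Murphy's law in algebraic geometry: badly-behaved deformation
spaces.
\newblock {\em Invent. Math.}, 164:569--590, 2006.

\end{thebibliography}

\end{document}
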